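\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\cris}{\mathrm{cris}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\G{\mathbf{G}}
\let\ol\overline
\let\mf\mathfrak

\title{Division fields of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kowalski has asked how two abelian varieties are related if they have the same division fields. We show that a
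geometrically simple abelian variety over a number field is determined up to geometric isogeny by its division fields
whenever the center of its endomorphism algebra has degree at most three, and that this fails for every totally real
or CM field of larger degree. We also find exactly the dimensions in which an abelian variety $A/K$ with geometric
endomorphism ring $\Z$ must be the only simple abelian variety with infinitely many torsion points over $K(A_{\tors})$.
The Mumford--Tate conjecture is not assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field and let $A$ and $B$ be abelian varieties over $K$. We write $K(A[n])$ for the $n$th division
field of $A$ and $K(A_{\tors})$ for the union of these fields. In the terminology of Kowalski (see \cite{Ko1},
\cite{Ko2}), $A$ and $B$ are \emph{isokummerian} if $K(A[n])=K(B[n])$ for all $n$ prime to some fixed positive integer.
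When $A$ is geometrically simple, the center of $\End(A_{\ol{K}}) \otimes \Q$ is a totally real or CM field, which we
call the \emph{center} of $A$.

Isogenous varieties are isokummerian, and Kowalski \cite{Ko1} asked what can be said in the other direction. Faltings'
theorem recovers an isogeny class from its Galois representations; here one is given only their kernels. For non-CM
elliptic curves the kernels suffice, by the work of Serre \cite{Se1} and Faltings. Kowalski \cite{Ko2} showed that they
suffice for most abelian varieties over finite fields, and treated some cases over number fields. Varieties with complex
multiplication are known to give exceptions. As far as we know, the positive results over number fields all concern
varieties whose $\ell$-adic monodromy groups have been computed, and such a computation is not available even for
varieties with endomorphism ring $\Z$. Our first theorem decides, for each possible center, whether the division fields
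determine the variety.

\begin{theorem}
\label{thm1}
Let $E$ be a totally real or CM number field.
\begin{enumerate}
\item Assume $[E:\Q] \le 3$. Let $A$ and $B$ be geometrically simple abelian varieties over a number field $K$, and
suppose that $A$ has center $E$. If $K(A[\ell])=K(B[\ell])$ for a set of primes $\ell$ of Dirichlet density one, then
$A_{\ol{K}}$ and $B_{\ol{K}}$ are isogenous.
\item Assume $[E:\Q] \ge 4$. Then over some number field $K$ there are geometrically simple abelian varieties $A$ and
$B$, not of CM type, such that $A$ has center $E$ and is isokummerian to $B$, but $A_{\ol{K}}$ and $B_{\ol{K}}$ are not
isogenous.
\end{enumerate}
\end{theorem}

One can weaken the hypothesis a great deal and ask only that $B$ have infinitely many torsion points over
$K(A_{\tors})$. Over the subfield $K(\mu_{\infty})$ the torsion is always finite, by a theorem of Ribet \cite{Rib}.
Call a positive integer $g$ \emph{exceptional} if $2g=2^{(4k+1)s}$ with $k \ge 1$ and $s$ odd. The first exceptional
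integers are $16$, $256$, $4096$ and $16384$.

\begin{theorem}
\label{thm2}
Let $g$ be a positive integer.
\begin{enumerate}
\item Assume $g$ is not exceptional. Let $A$ be a $g$-dimensional abelian variety over a number field $K$ with
$\End(A_{\ol{K}})=\Z$, and let $B/K$ be any abelian variety with $\Hom(A_{\ol{K}}, B_{\ol{K}})=0$. Then the torsion
subgroup of $B(K(A_{\tors}))$ is finite.
\item Assume $g$ is exceptional. Then there exist $K$, $A$ and $B$ as in (1) for which this torsion subgroup is
infinite.
\end{enumerate}
\end{theorem}

Behind this theorem is a criterion for finiteness that holds for arbitrary $A$; it is stated in \S\ref{s:tors}. The
closest earlier results we know of are those on the monodromy of a product $A \times B$, due to Serre \cite{Se1} for
elliptic curves, to Hindry and Ratazzi \cite{HR} for varieties with full symplectic monodromy, and to Lombardo
\cite{Lom} under more general conditions on the two factors. In Theorem~\ref{thm2} nothing is assumed about the
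dimension or the endomorphisms of $B$.

\subsection{Outline of proof}

Write $G_{\ell}(A)$ for the $\ell$-adic monodromy group of $A$. The argument is in four parts.
\begin{enumerate}
\item Galois images have bounded index in the integral points of their Zariski closures. We use this to move elements
of a single Frobenius torus into the image at many primes. It follows that $G_{\ell}(A \times B) \to G_{\ell}(A)$ is an
isomorphism if the division fields agree, and an isogeny if $B$ is simple and has infinite torsion over $K(A_{\tors})$.
\item By a theorem of Pink, the irreducible pieces of a Tate module are minuscule, so each is determined by its central
character. When the center of $A$ is totally real of small degree there are too few central characters to allow a second
variety $B$.
\item When the center is imaginary quadratic, group theory alone does allow a second variety. We rule it out by letting
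$\ell$ be the residue characteristic of the Frobenius torus and using the crystalline Frobenius.
\item The counterexamples come from pairs of representations of one semi-simple group, each defining a family of abelian
varieties.
\end{enumerate}

\subsection{Examples}

The first parts of both theorems apply to every abelian fourfold with endomorphism ring $\Z$, whether its monodromy
group is $\mathrm{GSp}_8$ or of the type found by Mumford \cite{Mum}. One does not need to know which case occurs.

The simplest pair in Theorem~\ref{thm1}(2) is as follows. Let $E$ be a quartic CM field. Take a hermitian space $P$ over
$E$ with signatures $(2,2)$ and $(4,0)$, and another, $Q$, with signatures $(6,0)$ and $(3,3)$. Then $P \otimes_E Q$ and
$P \otimes_E Q^{\vee}$ are the rational homology groups of two isokummerian abelian varieties of dimension $48$. The
construction uses both real places of the quadratic subfield of $E$. For an imaginary quadratic field there is no such
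Hodge structure, and step (3) above shows that there is no such Tate module either.

\subsection{Notation and conventions}

We fix an embedding $\ol{\Q} \subset \ol{\Q}_{\ell}$ for each prime $\ell$. For an abelian variety $C/K$ we let
$T_{\ell}C$ and $V_{\ell}C$ be its integral and rational Tate modules, $\Gamma_{\ell}(C)$ the image of $\Gal(\ol{K}/K)$
in $\GL(T_{\ell}C)$, and $G_{\ell}(C)$ the Zariski closure of this image in $\GL(V_{\ell}C)$. A \emph{factor} of $C$
always means a direct factor. The character group of a diagonalizable group $T$ is denoted $X^*(T)$ and written
additively. An irreducible representation of a connected reductive group is \emph{minuscule} if its weights form one
orbit under the Weyl group. We write $\mathbf{S}^1$ for the unit circle, viewed as a real algebraic group.

\section{Background on monodromy groups}
\label{s:bg}

This section collects the theorems that we quote, along with some consequences of them. We fix a non-zero abelian
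variety $C$ over a number field $K$.

\subsection{The size of the Galois image}

Say that $K$ is \emph{large} for $C$ if every $G_{\ell}(C)$ is connected and $\Gal(\ol{K}/K)$ surjects onto
$\prod_{\ell} \Gamma_{\ell}(C)$. Serre proved that some finite extension of $K$ is large for $C$
(\cite[nos.~133, 136]{Se2}, \cite{Se3}). He also proved that the rank of $G_{\ell}(C)$ is independent of $\ell$
\cite[no.~133]{Se2}. We denote this rank by $r(C)$; it is unchanged by finite extension of $K$. For the rest of the
section we assume that $K$ is large for $C$.

\begin{theorem}
\label{index}
The group $G_{\ell}(C)$ contains the homotheties, and $\Gamma_{\ell}(C)$ is open in $G_{\ell}(C)(\Q_{\ell})$. There is an
integer $c \ge 1$, independent of $\ell$, such that $\Gamma_{\ell}(C)$ contains the $c$th power of every element of
$G_{\ell}(C)(\Q_{\ell}) \cap \GL(T_{\ell}C)$.
\end{theorem}

The first sentence is due to Bogomolov \cite{Bog}. The second holds because the index of $\Gamma_{\ell}(C)$ in this
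intersection is bounded independently of $\ell$. That result rests on work of Serre \cite{Se2} and Wintenberger
\cite{Win}; see \cite[Thm.~1.2(b)]{Zyw}.

\subsection{Constituents}
\label{ss:const}

Fix $\ell$ and let $G$ be the base change of $G_{\ell}(C)$ to $\ol{\Q}_{\ell}$. By Faltings \cite{Fal}, $G$ is reductive
and the commutant of $G_{\ell}(C)$ in $\End(V_{\ell}C)$ is $\End(C) \otimes \Q_{\ell}$. Since $G$ is connected, all
endomorphisms of $C_{\ol{K}}$ are defined over $K$. Let $Z$ be the center of $G$ and let $G_i$, for $i \in I$, be its
almost simple normal subgroups. Let $\nu$ be the character by which $G$ acts on $\ol{\Q}_{\ell}(1)$.

By a \emph{constituent} of a factor $A$ of $C$ we mean an irreducible subrepresentation of
$V_{\ell}A \otimes \ol{\Q}_{\ell}$, up to isomorphism. The pull-back of a constituent $U$ to $\prod G_i$ is a tensor
product $\bigotimes U_i$ with $U_i$ irreducible. Suppose $A$ is simple with center $E$. Faltings' theorem shows that for
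each embedding $\sigma:E \to \ol{\Q}$ the $\sigma$-eigenspace of $E$ is a multiple of one constituent $V_{\sigma}$, and
that the $V_{\sigma}$ are distinct. It also shows that two simple factors of $C$ with a common constituent are
isogenous. A polarization gives $V_{\ol{\sigma}} \cong V_{\sigma}^{\vee} \otimes \nu$.

\begin{theorem}[{Pink \cite[Thm.~5.10, Cor.~5.11, Thm.~5.13]{Pin}}]
\label{pink}
With the above notation:
\begin{enumerate}
\item The group $G$ is generated by the images of the cocharacters whose weights on $V_{\ell}C$ lie in $\{0,1\}$.
\item Every constituent of $C$ is minuscule.
\item If $\End(C)=\Z$ then, for $\ell$ in a set of density one, the pair $(G_{\ell}(C), V_{\ell}C)$ descends to a
reductive group over $\Q$ with a representation, and the derived group of this $\Q$-group is almost $\Q$-simple.
\end{enumerate}
\end{theorem}

In case (3) there is one constituent $U$, and the pairs $(G_i, U_i)$ are all isomorphic. We will use (2) mainly through
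the following standard fact. A coset of the root lattice contains at most one dominant minuscule weight, so
\emph{two constituents with the same central character are equal}.

\begin{lemma}
\label{table}
Assume that $Z$ has dimension one. Let $U$ and $W$ be constituents of $C$, with all $U_i$ non-trivial. Then for each $i$
one of the following holds:
\begin{enumerate}
\item $U_i \cong W_i$.
\item $G_i$ has type $A_{2m-1}$ with $m \ge 2$, and $U_i$, $W_i$ are the standard representation and its dual, in some
order.
\item $G_i$ has type $D_n$ with $n \ge 4$, and $U_i$, $W_i$ are the two half-spin representations (up to triality, if
$n=4$).
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the cocharacter given by the homotheties. Every cocharacter of $G$ can be written as $\mu=th+\sum \mu_j$,
with $t \in \Q$ and $\mu_j$ a rational cocharacter of $G_j$. By Theorem~\ref{pink}(1) we can choose $\mu$ with weights
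in $\{0,1\}$ and $\mu_i \ne 0$. A non-zero $\mu_j$ has at least two weights on $U_j$, while $\mu$ has at most two weights
on $U$. Hence $\mu_j=0$ for $j \ne i$, and both $0$ and $1$ occur as weights of $\mu$. The isomorphism
$V_{\ell}C \cong (V_{\ell}C)^{\vee} \otimes \nu$ now gives $\langle \nu, \mu \rangle=1$. As $\langle \nu, h \rangle=2$,
we get $t=1/2$. The weights of $\mu_i$ on $U_i$ and on $W_i$ therefore lie in $\{\pm 1/2\}$, and both values occur since
the weights sum to zero.

The pairs consisting of a rational cocharacter of a simple group and an irreducible representation on which it has
exactly two weights, differing by one, are listed in \cite[1.3.9]{De1} and \cite[Table~4.2]{Pin}. Up to automorphisms of
the root system they are as follows.
\begin{center}
\begin{tabular}{lll}
type & cocharacter & representations \\ \hline
$A_n$ & $\omega_1^{\vee}$ & the exterior powers $\Lambda^k$, $1 \le k \le n$ \\
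$A_n$ & $\omega_m^{\vee}$, $1<m<n$ & standard and its dual \\
$B_n$ & $\omega_1^{\vee}$ & spin \\
$C_n$ & $\omega_n^{\vee}$ & standard \\
$D_n$, $n \ge 4$ & $\omega_1^{\vee}$ & the two half-spin representations \\
$D_n$, $n \ge 5$ & $\omega_n^{\vee}$ & standard
\end{tabular}
\end{center}
The two weights are $\pm 1/2$ only when $2k=n+1$ in the first row, and only when $2m=n+1$ in the second. So two different
representations can occur for one cocharacter only in the second and fifth rows.
\end{proof}

\subsection{Frobenius tori}
\label{ss:frob}

Let $v$ be a place of good reduction for $C$, of residue characteristic $p$, and let $\pi$ be the Frobenius endomorphism
of the reduction. Let $\Phi_v(C) \subset \ol{\Q}^{\times}$ be the group generated by the eigenvalues of $\pi$. We call
$v$ \emph{generic} for $C$ if $\Phi_v(C)$ is free of rank $r(C)$. Generic places have density one
(\cite[no.~133]{Se2}, \cite[Thm.~1.2]{LP}).

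Suppose $v$ is generic. The algebra $\Q[\pi]$ is a product of number fields, so its unit group is a torus over $\Q$. The
Zariski closure $T_v$ of $\pi^{\Z}$ in this torus is a torus with character group $\Phi_v(C)$. For $\ell \ne p$ the
algebra $\Q[\pi] \otimes \Q_{\ell}$ acts faithfully on $V_{\ell}C$, with $\pi$ acting as a Frobenius element at $v$. This
makes $T_v \otimes \Q_{\ell}$ a maximal torus of $G_{\ell}(C)$. We need a version of this that includes $\ell=p$.

\begin{proposition}
\label{frob}
Let $v$ be generic for $C$ and let $\ell$ be any prime. There are a maximal torus $T$ of $G$ and an element
$\gamma \in T(\ol{\Q}_{\ell})$ with the following properties.
\begin{enumerate}
\item The map $\chi \mapsto \chi(\gamma)$ is an isomorphism $X^*(T) \to \Phi_v(C)$. It takes the weights of any factor
$A$ of $C$ to the Frobenius eigenvalues of $A$.
\item Let $\Gal(\ol{\Q}/\Q)$ act on $X^*(T)$ through this isomorphism. For a simple factor $A$ with constituents
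$V_{\sigma}$, an element $\tau$ of this group carries the weights of $V_{\sigma}$ to those of $V_{\tau\sigma}$.
\item Suppose $\ell=p$. If $M$ is a representation of $G_p(C)$ over $\Q_p$ whose Hodge--Tate weights at $v$ are all
zero, then the eigenvalues of $\gamma$ on $M$ are units of $\ol{\Q}_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct a semi-simple $\gamma \in G(\ol{\Q}_{\ell})$ such that
\begin{equation}
\label{eq:tr}
\tr(e \gamma^n \mid V_{\ell}C)=\tr(e \pi^n) \in \Q
\end{equation}
for all $e \in \End(C) \otimes \Q$ and $n \ge 0$. For $\ell \ne p$ a Frobenius element will do. Suppose $\ell=p$, and let
$p^f$ be the norm of $v$. Then $V_pC$ is crystalline at $v$, and $D_{\cris}(V_pC)$ is dual to the first crystalline
cohomology of the reduction, compatibly with endomorphisms \cite{Fon}. On this space $\varphi^{-f}$ acts as $\pi$, and
endomorphisms of the reduction have their usual traces. The functor $D_{\cris}$ is a fiber functor on the representations
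of $G_p(C)$, and $\varphi^{-f}$ is a tensor automorphism of it. Over $\ol{\Q}_p$ this functor is isomorphic to the
forgetful one, so $\varphi^{-f}$ gives an element $\gamma$ satisfying \eqref{eq:tr}. It is semi-simple because $\Q[\pi]$
is reduced. Property (3) holds because a weakly admissible filtered module with all Hodge slopes zero has all Newton
slopes zero.

Let $T$ be a maximal torus containing $\gamma$. Taking $e$ to be the projection onto $A$ in \eqref{eq:tr} gives the
second assertion of (1). Since the weights of $C$ generate $X^*(T)$, evaluation at $\gamma$ maps $X^*(T)$ onto
$\Phi_v(C)$. Both groups are free of rank $r(C)$, which proves (1).

For (2), let $m(\sigma, \alpha)$ be the multiplicity of $\alpha$ as an eigenvalue of $\gamma$ on the $\sigma$-eigenspace
of the center $E$ of $A$. By \eqref{eq:tr}, the sum $\sum m(\sigma, \alpha) \sigma(e) \alpha^n$ is rational for all
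$e \in E$ and $n \ge 0$. Linear independence of characters gives $m(\tau\sigma, \tau\alpha)=m(\sigma, \alpha)$.
\end{proof}

The image of $T$ in the monodromy group of a factor $A$ is a maximal torus. Thus $\Phi_v(A)$ has rank $r(A)$, and $v$ is
generic for $A$ as well.

\section{Inclusions of division fields}
\label{s:div}

Here we convert an inclusion of division fields into a statement about algebraic groups.

\begin{proposition}
\label{div}
Let $C=A \times B$ and assume $K$ is large for $C$. Suppose that $K(B[\ell]) \subset K(A[\ell])$ for a set $L$ of primes
of Dirichlet density one. Then $G_{\ell}(C) \to G_{\ell}(A)$ is an isomorphism for every prime $\ell$.
\end{proposition}

\begin{proof}
Fix a generic place $v$ for $C$, of residue characteristic $p$. We claim that $\Phi_v(A)=\Phi_v(C)$. If not, there are a
prime $q$ and a surjection $\theta:\Phi_v(C) \to \mu_q$ that is trivial on $\Phi_v(A)$. Let $c$ be as in
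Theorem~\ref{index}. Since $\Phi_v(C)$ is free, $\theta=\eta^c$ for some homomorphism $\eta:\Phi_v(C) \to \mu_{cq}$.

Infinitely many primes of $L$ split completely in the number field generated by $\Phi_v(C)$ and $\mu_{cq}$. Choose such
a prime $\ell \nmid pq$, large enough that distinct eigenvalues of $\pi$ remain distinct modulo $\ell$. Then $T_{\ell}A$
and $T_{\ell}B$ are direct sums of eigenspaces of $\pi$. The torus $T_v$ splits over $\Q_{\ell}$, and $\eta$ is an
element of
\begin{displaymath}
T_v(\Q_{\ell})=\Hom(\Phi_v(C), \Q_{\ell}^{\times}).
\end{displaymath}
It acts on the $\alpha$-eigenspace of $\pi$ by the unit $\eta(\alpha)$, so it lies in $\GL(T_{\ell}C)$. By
Theorem~\ref{index}, $\theta=\eta^c$ belongs to $\Gamma_{\ell}(C)$. Now $\theta$ acts trivially on $T_{\ell}A$. On
$T_{\ell}B$ it has a primitive $q$th root of unity as an eigenvalue, so it acts non-trivially on $B[\ell]$. This
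contradicts $K(B[\ell]) \subset K(A[\ell])$, and the claim follows.

Now let $\ell$ be arbitrary and let $N \subset G$ be the kernel of the action on $V_{\ell}A$. By the claim and
Proposition~\ref{frob}(1), the weights of $A$ generate $X^*(T)$. Thus $N \cap T$ is trivial. The identity component of
$N$ is then a reductive group of rank zero, so $N$ is finite. A finite normal subgroup of $G$ is central and hence lies
in $T$. Therefore $N$ is trivial.
\end{proof}

\section{Torsion over torsion fields}
\label{s:tors}

The goal of this section is the following criterion, in which $A$ is arbitrary.

\begin{proposition}
\label{tors}
Let $A$ and $B$ be abelian varieties over a number field $K$, with $B$ geometrically simple.
\begin{enumerate}
\item If $r(A \times B)>r(A)$ then the torsion subgroup of $B(K(A_{\tors}))$ is finite.
\item If $r(A \times B)=r(A)$ then for each prime $\ell$ there is a finite extension $K'/K$ such that all of
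$B[\ell^{\infty}]$ is defined over $K'(A_{\tors})$.
\end{enumerate}
\end{proposition}

Both statements may be proved after a finite extension of $K$, so we assume that $K$ is large for $C=A \times B$. The
proof depends on a lemma about Frobenius eigenvalues.

\begin{lemma}
\label{indep}
Assume $r(C)>r(A)$ and let $v$ be generic for $C$. Then no Frobenius eigenvalue of $B$ at $v$ has a positive power in
$\Phi_v(A)$.
\end{lemma}

\begin{proof}
Pick any $\ell$ and identify $\Phi_v(C)$ with $X^*(T)$. Let $\Phi'$ be the subgroup of elements having a positive power
in $\Phi_v(A)$. It is stable under $\Gal(\ol{\Q}/\Q)$ and under the Weyl group, since both permute the weights of $A$.
The Weyl group is transitive on the weights of each constituent of $B$ by Theorem~\ref{pink}(2). The Galois group
permutes these sets of weights transitively by Proposition~\ref{frob}(2). So if $\Phi'$ contains one weight of $B$ it
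contains them all. In that case $\Phi'=\Phi_v(C)$, and so $r(C)=r(A)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tors}]
(1) Put $F=K(A_{\tors})$ and let $\Delta_{\ell}$ be the subgroup of $\Gamma_{\ell}(C)$ acting trivially on $T_{\ell}A$.
Since $K$ is large, each element of $\Delta_{\ell}$ comes from an automorphism that is trivial on $T_{\ell'}C$ for all
$\ell' \ne \ell$, and such an automorphism fixes $F$. Thus $B(F)[\ell^{\infty}]$ is fixed by $\Delta_{\ell}$. For
$g \in \Delta_{\ell}$ put $d(g)=\det(g-1 \mid V_{\ell}B)$. If $d(g) \ne 0$ then $g$ fixes exactly
$\vert d(g) \vert_{\ell}^{-1}$ points of $B[\ell^{\infty}]$. It is therefore enough to show that $d$ takes a non-zero
value on $\Delta_{\ell}$ for every $\ell$, and a unit value for all large $\ell$.

Let $v$ be generic for $C$, of residue characteristic $p$. Let $S \subset T_v$ be the subtorus over $\Q$ whose character
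group is $\Phi_v(C)/\Phi_v(A)$ modulo torsion. For $\ell \ne p$ it acts trivially on $V_{\ell}A$, and by
Lemma~\ref{indep} each of its weights on $V_{\ell}B$ is non-trivial. The group $\Gamma_{\ell}(C) \cap S(\Q_{\ell})$ lies
in $\Delta_{\ell}$ and is open in $S(\Q_{\ell})$. It is thus Zariski dense in $S$, so $d$ does not vanish identically on
it. To treat $\ell=p$, use a generic place of another residue characteristic.

For large $\ell$ we use an element of $S$ that avoids the kernels of finitely many characters (compare the highly
regular elements of \cite[\S 4]{SW}). Let $c$ be as in Theorem~\ref{index}. Since $S(\Q)$ is Zariski dense in $S$, there
is an $s \in S(\Q)$ with $\chi(s)^c \ne 1$ for every weight $\chi$ of $B$. This $s$ is a unit of $\Q[\pi]$. For large
$\ell$ it is a unit of $\Z_{\ell}[\pi]$ and so lies in $\GL(T_{\ell}C)$. Hence $s^c \in \Delta_{\ell}$. The number
$d(s^c)=\prod (\chi(s)^c-1)$, the product being over the weights of $B$ with multiplicity, is a non-zero rational number
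that does not depend on $\ell$. It is an $\ell$-adic unit for large $\ell$.

(2) The kernel of $G_{\ell}(C) \to G_{\ell}(A)$ has rank zero, so it is finite. Choose $K'$ so that the image of
$\Gal(\ol{K}/K')$ in $\Gamma_{\ell}(C)$ meets this kernel trivially. Then $B[\ell^{\infty}]$ is defined over
$K'(A[\ell^{\infty}])$.
\end{proof}

\section{Monodromy for imaginary quadratic centers}
\label{s:imag}

In this section $A$ is a geometrically simple abelian variety with imaginary quadratic center, $K$ is large for $A$, and
$v$ is a generic place of residue characteristic $p$. We use the notation of \S\ref{s:bg} with $C=A$ and $\ell=p$. Let
$Z_i$ be the center of $G_i$ and let $N_i$ be its order. We will prove:

\begin{proposition}
\label{imag}
Those $N_i$ that are greater than $2$ are all equal.
\end{proposition}

The comparison of Newton and Hodge slopes inside a Frobenius torus, on which the proof is based, is a method of Pink
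\cite{Pin}.

The variety $A$ has two constituents, $U$ and $U'=U^{\vee} \otimes \nu$. Since $G$ acts faithfully on their sum, each
$U_i$ is a faithful representation of $G_i$. In particular $Z_i$ is cyclic and acts on $U_i$ by a character of order
$N_i$. Take $T$ and $\gamma$ as in Proposition~\ref{frob}. Let $\Lambda=\bigoplus \Lambda_i \subset X^*(T)$ be the root
lattice, and let $\Lambda(N)$ be the sum of the $\Lambda_i$ with $N_i=N$. The Galois group of $\Q$ is not known to
permute the roots, but the next lemma is a sufficient substitute.

\begin{lemma}
\label{stable}
The lattice $\Lambda$ is stable under $\Gal(\ol{\Q}/\Q)$, and so is $\Lambda(N)$ for each $N>2$.
\end{lemma}

\begin{proof}
Let $\Omega$ and $\Omega'=\nu-\Omega$ be the sets of weights of $U$ and $U'$. Each element of the Galois group preserves
or interchanges these two sets. It therefore preserves the multiset of differences $\chi-\chi'$ with
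$\chi, \chi' \in \Omega$. These differences lie in $\Lambda$ because $U$ is irreducible. They include every root
$\alpha$: some $\chi \in \Omega$ has $\langle \chi, \alpha^{\vee} \rangle>0$, and then $\chi-\alpha \in \Omega$. So they
generate $\Lambda$, which is thus Galois stable.

The quadratic form $y \mapsto \sum_{\chi, \chi' \in \Omega} \langle \chi-\chi', y \rangle^2$ on $\Hom(\Lambda, \R)$ is
positive definite. Give $\Lambda$ the dual form. It is invariant under the Galois group and the Weyl group. By Weyl
invariance the $\Lambda_i$ are mutually orthogonal, and each carries a multiple of its usual form. By Eichler's theorem
(see \cite{Kne}), a positive definite lattice is the orthogonal sum of a unique collection of indecomposable
sublattices. The Galois group therefore permutes the indecomposable summands of $\Lambda$, and each of them lies in some
$\Lambda_i$.

Let $b \in X^*(T) \otimes \Q$ be the mean of $\Omega$. For $\chi \in \Omega$ we have $\chi-b \in \Lambda \otimes \Q$, and
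the class $\kappa$ of $\chi-b$ in $\Lambda \otimes \Q/\Z$ does not depend on $\chi$. Using $\Omega'$ in place of $\Omega$
gives $-\kappa$, so the Galois group preserves $\kappa$ up to sign. As $b$ is Weyl invariant, the component of $\chi-b$
in $\Lambda_i \otimes \Q$ is a weight of $U_i$. Hence the component of $\kappa$ in $\Lambda_i \otimes \Q/\Z$ has order
$N_i$.

If $N_i>2$ then $G_i$ is simply laced, so $\Lambda_i$ is indecomposable. If $N_i \le 2$ then $\kappa$ has order at most
$2$ in each summand of $\Lambda_i$. For $N>2$, then, $\Lambda(N)$ is the sum of those indecomposable summands of
$\Lambda$ in which $\kappa$ has order exactly $N$. This description is Galois invariant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{imag}]
Suppose that two different values greater than $2$ occur among the $N_i$. The Hodge--Tate cocharacter at $v$ has at most
two weights on $U=\bigotimes U_i$, so it acts non-trivially on $\Lie(G_i)$ for at most one $i$. We can therefore choose
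one of the two values, say $N$, such that it acts trivially on
\begin{displaymath}
\mf{h}=\bigoplus_{N_i=N} \Lie(G_i).
\end{displaymath}
The group $\Gal(\ol{\Q}_p/\Q_p)$ permutes the $G_i$ and preserves the orders of their centers. Thus $\mf{h}$ descends to
a representation of $G_p(A)$ over $\Q_p$, all of whose Hodge--Tate weights at $v$ are zero. By
Proposition~\ref{frob}(3), $\chi(\gamma)$ is a unit of $\ol{\Q}_p$ for every $\chi \in \Lambda(N)$.

Take a non-zero $\chi \in \Lambda(N)$ and put $\alpha=\chi(\gamma) \in \ol{\Q}$. By Lemma~\ref{stable}, every conjugate
of $\alpha$ is a unit of $\ol{\Q}_p$, so $\alpha$ is a unit at all places above $p$. It is also a product of quotients of
Frobenius eigenvalues of $A$. It is therefore a unit at all other finite places, and has absolute value one at every
infinite place. By Kronecker's theorem $\alpha$ is a root of unity. This is impossible, since $\alpha$ is a non-trivial
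element of the free group $\Phi_v(A)$.
\end{proof}

\section{Rigidity for small centers}
\label{s:rigid}

Throughout this section $A$ and $B$ are geometrically simple, $C=A \times B$, and $K$ is large for $C$. We show that if
$A$ has few endomorphisms then $B$ cannot share its monodromy group without being isogenous to it.

\begin{proposition}
\label{rigid1}
Assume that the center $E$ of $A$ has degree at most three, and that $G_{\ell}(C)$ acts faithfully on each of
$V_{\ell}A$ and $V_{\ell}B$, for all $\ell$. Then $A$ and $B$ are isogenous.
\end{proposition}

\begin{proof}
Let $v$ be generic for $C$ and take $\ell$ to be its residue characteristic. Let $x_{\sigma} \in X^*(Z)$ be the central
character of the constituent $V_{\sigma}$ of $A$. Since $Z$ acts faithfully on $V_{\ell}A$, the $x_{\sigma}$ generate
$X^*(Z)$. The same is true of the central characters of the constituents of $B$. By \S\ref{ss:const} the $x_{\sigma}$
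are distinct, and it suffices to show that some constituent of $B$ has one of them as its central character.

Restriction to the homotheties gives a homomorphism $\deg:X^*(Z) \to \Z$, and the central character of any constituent
has degree one. So the central character of a constituent $W$ of $B$ has the form
\begin{displaymath}
y=\sum a_{\sigma} x_{\sigma}, \qquad a_{\sigma} \in \Z, \qquad \sum a_{\sigma}=1.
\end{displaymath}

Suppose first that $E$ is totally real. Then $2x_{\sigma}=\nu \vert_Z$ for all $\sigma$, so $y$ depends only on the set
of $\sigma$ for which $a_{\sigma}$ is odd. This set has odd cardinality. If it is a single point $\sigma$ then
$y=x_{\sigma}$ and we are done. The only other possibility is that $[E:\Q]=3$ and that, for every constituent of $B$,
all three $a_{\sigma}$ are odd. Then all constituents of $B$ have the same central character $y$, which must generate
$X^*(Z)$. It follows that $\deg$ is injective. This is absurd, as there are three distinct $x_{\sigma}$ of degree one.

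Now suppose that $E$ is imaginary quadratic. Let $U$ and $U'$ be the constituents of $A$, with central characters $x$
and $x'$. Write $y=ax+(1-a)x'$ and put $k=2a-1$. We identify $G_{\ell}(C)$ with $G_{\ell}(A)$, so that \S\ref{s:imag}
applies. By Lemma~\ref{stable}, $\Gal(\ol{\Q}/\Q)$ acts on $X^*(Z)=X^*(T)/\Lambda$. By Proposition~\ref{frob}(2) it
permutes $\{x,x'\}$ and acts transitively on the central characters of the constituents of $B$. These are therefore $y$
and $y'=(1-a)x+ax'$. The kernel of $\deg$ is thus generated by $x-x'$, and also by $y-y'=k(x-x')$. If $x-x'$ has
infinite order then $k=\pm 1$, and $y$ is $x$ or $x'$.

It remains to treat the case where $x-x'$ has finite order. Then $Z$ has dimension one, so it is generated by the
homotheties and the $Z_i$. On $Z_i$ the character $x$ has order $N_i$, and we have $x'=-x$ and $y=kx$. Suppose $N_i>2$.
Then $U_i$ is not self-dual, and Lemma~\ref{table} shows that $W_i$ is $U_i$ or $U_i^{\vee}$. (A half-spin representation
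that is not self-dual is dual to the other one.) Hence $k \equiv \pm 1 \pmod{N_i}$. By Proposition~\ref{imag} these
moduli are all the same, so there is one sign $\epsilon$ with $k \equiv \epsilon \pmod{N_i}$ whenever $N_i>2$. Since $k$
is odd, the congruence also holds when $N_i \le 2$. Thus $y=\epsilon x$ on every $Z_i$. As $y$, $x$ and $x'$ agree on the
homotheties, we conclude that $y=x$ if $\epsilon=1$ and $y=x'$ if $\epsilon=-1$.
\end{proof}

\begin{proposition}
\label{rigid2}
Assume that $\End(A)=\Z$, that $r(C)=r(A)$, and that $\dim{A}$ is not exceptional. Then $A$ and $B$ are isogenous.
\end{proposition}

\begin{proof}
Choose $\ell$ so that Theorem~\ref{pink}(3) holds for $A$. The map $G_{\ell}(C) \to G_{\ell}(A)$ has finite kernel, and
$U=V_{\ell}A \otimes \ol{\Q}_{\ell}$ is irreducible. So $Z$ has dimension one and every $U_i$ is non-trivial. Let $W$ be
a constituent of $B$. If $W_i \cong U_i$ for all $i$ then $W \cong U$, since $G$ is generated by the $G_i$ and the
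homotheties. In that case $A$ and $B$ are isogenous.

Suppose instead that $W_i \not\cong U_i$ for some $i$. The representation $U$ of $\prod G_j$ is symplectic, so each $U_j$
is self-dual. By Lemma~\ref{table}, $U_i$ must be a half-spin representation of type $D_n$ with $n \ge 4$ even. By our
choice of $\ell$ the same holds for every $U_j$, with the same $n$. Such a representation has dimension $2^{n-1}$. It is
orthogonal if $4 \mid n$ and symplectic otherwise. As $U$ is symplectic, we must have $n=4k+2$ with $k \ge 1$, and the
number $s$ of factors must be odd. Then $2\dim{A}=2^{(4k+1)s}$, contrary to assumption.
\end{proof}

\section{Abelian varieties with common monodromy}
\label{s:ex}

We turn to the counterexamples. Each will be obtained from a \emph{twin datum}, by which we mean a tuple $(H,u,M,M')$ as
follows.
\begin{itemize}
\item[(T1)] $H$ is a semi-simple group over $\Q$ and $u:\mathbf{S}^1 \to H_{\R}$ is a homomorphism with non-trivial
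projection to each $\Q$-simple factor of the adjoint group.
\item[(T2)] Conjugation by $u(\sqrt{-1})$ is a Cartan involution of $H_{\R}$.
\item[(T3)] $M$ and $M'$ are non-isomorphic irreducible representations of $H$ over $\Q$, each with finite kernel, on
which the only eigenvalues of $u(z)$ are $z$ and $z^{-1}$.
\end{itemize}

\begin{proposition}
\label{twin}
Given a twin datum, there are a number field $K$ and geometrically simple abelian varieties $A$ and $B$ over $K$, not of
CM type and not isogenous over $\ol{K}$, such that
\begin{displaymath}
2\dim{A}=\dim{M}, \qquad \End(A_{\ol{K}}) \otimes \Q=\End_H(M), \qquad r(A \times B)=r(A).
\end{displaymath}
If $M$ and $M'$ have the same kernel in $H$ then $A$ and $B$ are isokummerian.
\end{proposition}

\begin{proof}
Let $\mathcal{G}$ be the image of $\G_m \times H$ in $\GL(M \oplus M')$, where $\G_m$ acts by scalars. By (T3), each
$H(\R)$-conjugate of $u$ makes $M \oplus M'$ a Hodge structure of type $\{(-1,0),(0,-1)\}$. By (T2) it has an
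$H$-invariant polarization \cite[1.1.15, 2.3.2]{De1}. For a very general conjugate the Hodge group is normal in the image
of $H$, so by (T1) the Mumford--Tate group is $\mathcal{G}$. Any Mumford--Tate group of a complex abelian variety,
together with its representation, is realized by an abelian variety over a number field \cite[Thm.~1.7]{Noo}. After an
isogeny we obtain $A$ and $B$ over a number field $K \subset \C$, with rational homology $M$ and $M'$, such that
$A \times B$ has Mumford--Tate group $\mathcal{G}$. Homomorphisms of complex abelian varieties are morphisms of Hodge
structures, which gives the assertions about simplicity, isogeny and endomorphisms. Neither variety is of CM type, since
$H$ acts non-trivially on $M$ and $M'$.

Enlarge $K$ so that it is large for $A \times B$. By Deligne \cite{De2},
$G_{\ell}(A \times B) \subset \mathcal{G} \otimes \Q_{\ell}$ for all $\ell$. The map $\mathcal{G} \to \GL(M)$ has finite
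kernel, so $r(A \times B)=r(A)$.

Suppose now that $M$ and $M'$ have the same kernel in $H$. We check that $\mathcal{G}$ acts faithfully on $M$. Let
$(t,g) \in \C^{\times} \times H(\C)$ act trivially on $M$. Then $g$ acts by a scalar and preserves a polarization, so
$t=\pm 1$. By (T3), $(t,g)$ acts on $M \oplus M'$ in the same way as $u(t)g \in H(\C)$. This element is trivial on $M$ and
therefore on $M'$. So $\mathcal{G} \to \GL(M)$ is a closed immersion.

Choose bases of the integral homology of $A$ and $B$. On $\mathcal{G}$, the entries of $g \vert_{M'}$ are polynomials in
the entries of $g \vert_M$ and in $\det(g \vert_M)^{-1}$. The coefficients lie in $\Z[1/m]$ for some $m$. If
$\ell \nmid m$, an element of $\Gamma_{\ell}(A \times B)$ that is trivial on $A[\ell^j]$ is therefore trivial on
$B[\ell^j]$. Hence $K(B[n]) \subset K(A[n])$ for $n$ prime to $m$. The opposite inclusion follows by symmetry, after
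increasing $m$.
\end{proof}

We now produce three kinds of twin data. The second and third are built from corestrictions in the manner of Mumford
\cite{Mum}; representations like those in the second were studied in general by Addington \cite{Add}. In each case (T1)
and (T2) are clear from the definition of $u$.

\begin{proposition}
\label{ex-cm}
Let $E$ be a CM field of degree at least four. There is a twin datum in which $\End_H(M)=E$ and $M$, $M'$ have the same
kernel.
\end{proposition}

\begin{proof}
Let $F$ be the maximal totally real subfield of $E$. Divide its real places into two non-empty sets $\Sigma_1$ and
$\Sigma_2$. By weak approximation there is a hermitian space $P$ over $E$ of dimension $4$ that has signature $(2,2)$ on
$\Sigma_1$ and is definite on $\Sigma_2$. Likewise there is one, $Q$, of dimension $6$ that is definite on $\Sigma_1$ and
has signature $(3,3)$ on $\Sigma_2$. Put
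\begin{displaymath}
H=\Res_{F/\Q}(\SU(P) \times \SU(Q)), \qquad M=P \otimes_E Q, \qquad M'=P \otimes_E Q^{\vee}.
\end{displaymath}
Let $u(z)$ be trivial in the compact factors of $H_{\R}$. In each factor $\SU(m,m)$ let it act by $z$ on a maximal
positive subspace and by $z^{-1}$ on the orthogonal complement. Exactly one of $P$ and $Q$ is indefinite at each place,
so the eigenvalues of $u(z)$ on $M$ and $M'$ are $z^{\pm 1}$.

Each real place $\sigma$ of $F$ contributes a factor $\SL_4 \times \SL_6$ to $H_{\C}$, with standard representations
$P_{\sigma}$ and $Q_{\sigma}$. It contributes $P_{\sigma} \otimes Q_{\sigma}$ and its dual to $M_{\C}$, and
$P_{\sigma} \otimes Q_{\sigma}^{\vee}$ and its dual to $M'_{\C}$. These representations are irreducible and pairwise
non-isomorphic. Thus $M$ and $M'$ both have endomorphism algebra $E$, and (T3) holds. In the factor at $\sigma$ the two
kernels consist of the $(a,b) \in \mu_4 \times \mu_6$ with $ab=1$ and with $a=b$, respectively. Since
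$\mu_4 \cap \mu_6=\mu_2$, both equal $\{(1,1),(-1,-1)\}$.
\end{proof}

\begin{proposition}
\label{ex-real}
Let $E$ be a totally real field of degree at least four. There is a twin datum in which $\End_H(M)$ has center $E$ and
$M$, $M'$ have the same kernel.
\end{proposition}

\begin{proof}
Let $\Sigma=\Hom(E, \ol{\Q})$. Let $D$ be a quaternion algebra over $E$ that is split at exactly one real place. Put
$H_0=\Res_{E/\Q} \SL_1(D)$ and $H=H_0 \times H_0$. Let $u_0$ identify $\mathbf{S}^1$ with $\mathrm{SO}(2)$ in the
non-compact factor of $H_0(\R)$, and put $u=(u_0,u_0)$.

Over $\ol{\Q}$ we have $H=\SL_2^{\Sigma} \times \SL_2^{\Sigma}$. Let $P_{\sigma}$ and $Q_{\sigma}$ be the standard
representations of the two factors indexed by $\sigma$. For $S \subset \Sigma$ put
\begin{displaymath}
M_S=\bigotimes_{\sigma \in S} P_{\sigma} \otimes \bigotimes_{\sigma \notin S} Q_{\sigma}.
\end{displaymath}
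These representations are irreducible and pairwise non-isomorphic. Each involves exactly one factor at the split place,
so $u(z)$ acts on it with eigenvalues $z^{\pm 1}$. The Galois group permutes the $M_S$ through its action on $\Sigma$.
Each Galois orbit is the set of irreducible summands of an irreducible representation over $\Q$, whose endomorphism
algebra has as center the field corresponding to that orbit.

Let $M$ come from the orbit of one-element subsets, so that $\End_H(M)$ has center $E$. By Lemma~\ref{perm} below there
is a subset $S$ with $\#S>1$ whose characteristic function $1_S$ generates the Galois module $\F_2^{\Sigma}$. Let $M'$
come from the orbit of $S$. A generator is not constant, so $S \ne \Sigma$. Every simple factor of $H_{\ol{\Q}}$ thus acts
non-trivially on both $M$ and $M'$, and (T3) holds. The subsets of even cardinality form a proper submodule, so $\#S$ is
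odd.

The two kernels are central, so it is enough to show that the central characters occurring in $M$ and in $M'$ generate
the same group. The central character of $M_{S'}$ is $(1_{S'}, 1_{\Sigma}+1_{S'}) \in \F_2^{\Sigma} \times \F_2^{\Sigma}$.
For $\#S'$ odd this equals $\phi(1_{S'})$, where $\phi$ is the linear map
\begin{displaymath}
\phi(f)=\Big( f,\ f+\sum_{\sigma \in \Sigma} f(\sigma) \cdot 1_{\Sigma} \Big).
\end{displaymath}
Both of our orbits span $\F_2^{\Sigma}$, so both groups equal the image of $\phi$.
\end{proof}

\begin{lemma}
\label{perm}
Let $\Pi$ be a transitive group of permutations of a finite set $\Sigma$ with $e \ge 4$ elements. Then the $\Pi$-module
$\F_2^{\Sigma}$ is generated by $1_S$ for some $S$ with $\#S>1$.
\end{lemma}

\begin{proof}
We need only arrange that the submodule generated by $1_S$ contains some $1_{\{\sigma\}}$.

If $e$ is even, take $S=\Sigma \setminus \{\sigma\}$. The sum of the $e$ translates of $1_S$ is $1_{\Sigma}$, and
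$1_{\{\sigma\}}=1_{\Sigma}+1_S$.

If $e$ has a prime divisor $q \ge 5$, choose $\tau \in \Pi$ of order $q$ and a point $\sigma$ moved by $\tau$. Take
$S=\{\sigma, \tau\sigma, \tau^2\sigma\}$. This works because $1+t+t^2$ is a unit in $\F_2[t]/(t^q-1)$.

Otherwise $e$ is a power of $3$, and a Sylow $3$-subgroup $\Pi'$ is transitive. Let $\tau$ be a central element of $\Pi'$
of order $3$. Its orbits are permuted transitively by $\Pi'$, so they all have three elements. Let $\Sigma_0$ and
$\Sigma_1$ be two of them, pick $\sigma \in \Sigma_0$, and take $S=(\Sigma_0 \setminus \{\sigma\}) \cup \Sigma_1$. Then
$(1+\tau+\tau^2)1_S=1_{\Sigma_1}$. The submodule therefore contains $1_{\Sigma_1}$, its translate $1_{\Sigma_0}$, and
$1_{\{\sigma\}}=1_S+1_{\Sigma_0}+1_{\Sigma_1}$.
\end{proof}

\begin{proposition}
\label{ex-spin}
Let $k \ge 1$ and let $s$ be odd. There is a twin datum in which $\End_H(M)=\Q$ and $\dim{M}=2^{(4k+1)s}$.
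\end{proposition}

\begin{proof}
Let $F$ be a totally real field of degree $s$ with a chosen real place $\sigma_0$. As $s-1$ is even, there is a quaternion
algebra $D$ over $F$ ramified exactly at the other real places. Let $f$ be the orthogonal sum of the norm form of $D$ and
a sum of $8k$ squares. This quadratic form has signature $(8k+2,2)$ at $\sigma_0$ and is definite at the other real
places. Put $H=\Res_{F/\Q} \Spin(f)$, and let $u$ identify $\mathbf{S}^1$ with the spin group of a negative definite
plane at $\sigma_0$.

A sum of eight squares has trivial discriminant and trivial Clifford invariant. So $f$ has trivial discriminant, and its
even Clifford algebra is a product of two algebras Brauer equivalent to $D$. These give half-spin representations
$S_{\sigma}^+$ and $S_{\sigma}^-$, of dimension $2^{4k+1}$, for each embedding $\sigma$ of $F$. The representations
$\bigotimes_{\sigma} S_{\sigma}^+$ and $\bigotimes_{\sigma} S_{\sigma}^-$ of $H_{\ol{\Q}}$ are each Galois invariant. The
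obstruction to defining either over $\Q$ is the corestriction of $D$ to $\Q$. This class is trivial at all finite primes,
hence trivial. We obtain absolutely irreducible representations $M$ and $M'$ over $\Q$. They satisfy (T3), since $u(z)$
has eigenvalues $z^{\pm 1}$ on $S_{\sigma_0}^{\pm}$ and acts trivially on the other tensor factors.
\end{proof}

For $s=1$ the resulting varieties are the two simple factors of a Kuga--Satake variety.

\section{Proofs of the main theorems}

All that is left is to assemble the preceding results.

\begin{proof}[Proof of Theorem~\ref{thm1}]
The hypothesis of (1) persists under finite extension of $K$, so we may assume that $K$ is large for $A \times B$. Apply
Proposition~\ref{div}, and then apply it again with $A$ and $B$ interchanged. This shows that $G_{\ell}(A \times B)$ acts
faithfully on $V_{\ell}A$ and on $V_{\ell}B$, for all $\ell$. Proposition~\ref{rigid1} now gives an isogeny. Part (2)
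follows from Proposition~\ref{twin}, applied to the datum of Proposition~\ref{ex-cm} if $E$ is CM and to that of
Proposition~\ref{ex-real} if $E$ is totally real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For (1) we are free to enlarge $K$ and to replace $B$ by an isogenous variety. We may therefore treat the geometrically
simple factors of $B$ one at a time, and assume that $B$ is geometrically simple and $K$ is large for $A \times B$. Since
$B$ is not isogenous to $A$, Proposition~\ref{rigid2} gives $r(A \times B)>r(A)$. The torsion is then finite by
Proposition~\ref{tors}(1).

For (2), Propositions~\ref{ex-spin} and~\ref{twin} give geometrically simple $A$ and $B$, not isogenous over $\ol{K}$,
with $\dim{A}=g$, $\End(A_{\ol{K}})=\Z$ and $r(A \times B)=r(A)$. By Proposition~\ref{tors}(2), the torsion subgroup of
$B(K(A_{\tors}))$ is infinite once $K$ is replaced by a suitable finite extension.
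\end{proof}

The condition $r(A \times B)=r(A)$ of Proposition~\ref{tors} holds whenever the Mumford--Tate groups of $A \times B$ and
$A$ have the same rank. The converse would follow from the Mumford--Tate conjecture; it is not established here.

\end{document}
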